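\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oH}{\overline{H}}
\newcommand{\wH}{\widetilde{H}}

\begin{document}
\title{The word problem for one-relator quotients of\\ cyclically pinched groups}
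\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two years after proving the Freiheitssatz, Wilhelm Magnus solved the word problem for one-relator groups. We take the corresponding step for amalgamated products $G=A\ast_C B$ of finitely generated free groups, where $C$ is maximal cyclic in both factors: for every $r\in G$, the two-relator group $G/\nc{r}$ has solvable word problem. If $r$ is not a proper power and is not conjugate into a factor, then $G/\nc{r}$ is moreover locally indicable and coherent, and its two-relator presentation is aspherical. We also solve the word problem for quotients of limit groups by one element that is hyperbolic in a malnormal cyclic amalgam, and we show that this hypothesis on the element cannot be dropped.
\end{abstract}

\section{Introduction}

We write $\nc{r}_G$, or just $\nc{r}$, for the normal closure of $r$ in $G$, and $b_1(G)$ for the dimension of $\operatorname{Hom}(G,\Q)$. A subgroup $C\leqslant G$ is \emph{malnormal} if $C\cap gCg^{-1}=1$ for all $g\in G\setminus C$. A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$, and \emph{coherent} if each of its finitely generated subgroups is finitely presented.

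One-relator theory began with two theorems of W.~Magnus: the Freiheitssatz of 1930 and the solution of the word problem of 1932. Whether the word problem stays solvable after adding a second relator is a classical question (see \cite[Problem 9.29]{Kou}). One approach is to fix the first relator, regard the group it defines as the ambient group, and allow the second relator to be arbitrary. J.~Hempel \cite{Hem} and J.~Howie \cite{How04} did this for orientable surface groups. Y.~Antol\'in, W.~Dicks and P.~Linnell \cite{ADL} extended their results to first relators $[x,y]u$, where $u$ is a word in the remaining generators. These arguments depend on the commutator $[x,y]$.

J.~Howie and M.~Saeed \cite{HS} proposed to develop such a theory for limit groups, and proved Freiheitss\"atze for limit groups with $1$-acylindrical cyclic splittings. C.~Feldkamp \cite{Fel} proved the Freiheitssatz for all amalgamated products of two free groups over a maximal cyclic subgroup. Neither paper gives an algorithm. To our knowledge the word problem has remained open in both settings outside the surface-like cases above. We solve it.

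\begin{main}\label{main}
Let $A$ and $B$ be free groups with finite bases $X$ and $Y$. Let $p\in A$ and $q\in B$ be non-trivial elements that are not proper powers, and put $G=A\ast_{p=q}B$. For any $r\in G$ consider
\[
G/\nc{r}\ =\ \langle X,Y\mid pq^{-1},\,r\rangle .
\]
\begin{itemize}
\item[(a)] The group $G/\nc{r}$ has solvable word problem.
\item[(b)] If $r$ is not conjugate into $A$ or $B$, then membership in $A$ and membership in $B$ are decidable in $G/\nc{r}$.
\item[(c)] If in addition $r$ is not a proper power in $G$, then $G/\nc{r}$ is locally indicable and coherent, and the displayed presentation is aspherical.
\end{itemize}
\end{main}

A product of two non-trivial words in disjoint alphabets is never a proper power. Hence we have the following special case.

\begin{corollary}
A finitely generated two-relator group has solvable word problem if one of its relators is a product of four non-trivial words in pairwise disjoint alphabets.
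\end{corollary}

Our second result concerns the setting of Howie and Saeed.

\begin{theorem}\label{limit}
Let $G=A\ast_CB$ be a limit group, where $C$ is infinite cyclic and malnormal in $A$ and in $B$. If $r\in G$ is not conjugate into $A$ or $B$, then $G/\nc{r}$ has solvable word problem, and membership in $A$ and in $B$ is decidable in it.
\end{theorem}

In contrast to Main Theorem~\ref{main}(a), the assumption on $r$ is needed here.

\begin{example}
Let $\Gamma$ be a finitely presented torsion-free group with unsolvable word problem \cite{CM}, with non-trivial generators $x_1,\dots,x_n$. The HNN extension
\[
\Gamma'=\langle\Gamma,a,b_1,\dots,b_n\mid b_jab_j^{-1}=x_j\ (1\leqslant j\leqslant n)\rangle
\]
of $\Gamma\ast\langle a\rangle$ has the form $F/\nc{p_1,\dots,p_k}$, where $F=F(a,b_1,\dots,b_n)$ and all $p_i\in\nc{a}_F$. Since $\Gamma'$ and $F/\nc{a}$ are torsion-free, we may take the $\langle p_i\rangle$ to be maximal cyclic and pairwise non-conjugate. Then $E=\langle F,s_1,\dots,s_k\mid s_ip_i=p_is_i\rangle$ is an iterated extension of centralizers, hence a limit group \cite{CG}.

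Map $E$ onto $\Z$ by $F\mapsto0$ and $s_i\mapsto1$. The kernel is a graph of groups with one copy of $F$ for each integer and $k$ edges between consecutive copies. Two consecutive copies $F,F'$, with the edges between them, give a limit group
\[
L=\langle F,F',t_1,\dots,t_k\mid t_1=1,\ t_ip_it_i^{-1}=p_i'\ (1\leqslant i\leqslant k)\rangle .
\]
Killing $a\in F$ kills every $p_i$ and hence every $p_i'$. So $L/\nc{a}$ is the free product of $\Gamma'$ and a free group, and its word problem is unsolvable. The same holds for the quotient of the limit group $(L\ast\langle z\rangle)\ast_{\langle z\rangle}F(z,z')$ by $\nc{a}$.
\end{example}

The starting point of the proof is taken from \cite{Fel}. If a homomorphism to $\Z$ kills $r$ and one of the factors, then its kernel is a tree-product, and the translates of $r$ are staggered along the leaves. So Magnus's induction can be run on tree-products in place of free groups. When no such homomorphism is available, \cite{Fel} concludes with Howie's theorem on independent systems of equations. That theorem gives an embedding, but neither a splitting nor an algorithm.

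The main new step deals with this remaining case. As in Howie's tower arguments \cite{How81}, we first shrink each factor to the subgroup generated by the syllables of $r$ and the amalgamated subgroup. In the remaining case both factors are then free of rank two, and there is a homomorphism to $\Z$ which kills $r$ but \emph{not} the amalgamated subgroup. Its kernel is free. We stagger the translates of $r$ by measuring their lower ends in one factor and their upper ends in the other. This yields an HNN extension of a one-relator group, as Hempel found for surfaces. Part (c) needs a further argument with $\ell^2$-homology.

We do not treat general two-relator groups, and we do not prove coherence when $r$ is a proper power. Our algorithms are constructed for one group at a time.

We recall three results that will be used.

\begin{theorem}[\textbf{Magnus, see \cite[Section IV.5]{LS}}]\label{magnus}
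Let $F$ be a free group with a countable basis, and let $M$ be generated by a recursive subset of this basis. If $r\in F$ is not conjugate into $M$, then $M$ embeds into $F/\nc{r}$. Membership in $M$ is decidable in $F/\nc{r}$, uniformly in $r$ and $M$.
\end{theorem}

\begin{theorem}[\textbf{see \cite[Theorem 4.2]{How82}}]\label{howie}
Let $P_1,P_2$ be locally indicable, and let $r\in P_1\ast P_2$ be cyclically reduced of length at least $2$ and not a proper power. Then $(P_1\ast P_2)/\nc{r}$ is locally indicable.
\end{theorem}

A group is \emph{homologically coherent} if its finitely generated subgroups are of type $\mathrm{FP}_2$.

\begin{theorem}[\textbf{Jaikin-Zapirain and Linton, see \cite{JL}}]\label{jl}
\leavevmode
\begin{itemize}
\item[(i)] One-relator groups are coherent.
\item[(ii)] A locally indicable group of cohomological dimension at most two whose second $\ell^2$-Betti number vanishes is homologically coherent.
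\item[(iii)] A homologically coherent group that splits as a finite graph of coherent groups is coherent.
\end{itemize}
\end{theorem}

\section{Pinches}

\begin{definition}[\textbf{admissible groups}]
A finitely generated group $G$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] every finitely generated subgroup $S$ with $b_1(S)\leqslant2$ is free or abelian, and
\item[(A2)] membership in every finitely generated subgroup is decidable.
\end{itemize}
\end{definition}

\begin{lemma}\label{admissible}
The groups $G$ of Main Theorem~\ref{main} and all limit groups are admissible.
\end{lemma}

\begin{proof}
These groups are finitely presented and subgroup separable, by \cite{BBS} and \cite{Wil} respectively. This gives (A2). Let $S$ be a finitely generated subgroup with $b_1(S)\leqslant2$.

Suppose first that $G=A\ast_{p=q}B$. Since $\langle p\rangle$ and $\langle q\rangle$ are malnormal in their factors, a non-trivial element fixes at most one edge of the Bass--Serre tree. The action presents $S$ as a finite bipartite graph of finitely generated free groups $S_v$ with cyclic edge groups. Delete the edges with trivial group. Then $S$ is the free product of a free group and of the fundamental groups $S_\Delta$ of the remaining components $\Delta$.

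Let $\Delta$ contain an edge. Counting generators and relations gives
\[
2\ \geqslant\ b_1(S_\Delta)\ \geqslant\ 1+\sum_{v\in\Delta}(\operatorname{rank}S_v-1),
\]
so at most one vertex group of $\Delta$ is non-cyclic. A cyclic vertex group centralizes each incident edge group and therefore fixes the corresponding edge. So such a vertex has valence one in $\Delta$, and its group equals its edge group. Hence $\Delta$ is a star and $S_\Delta$ is a vertex group. Thus $S$ is free.

Now let $G$ be a limit group and let $S$ be non-abelian. Then $S$ is residually free, so there is an epimorphism $f\colon S\to F_2$. Let $S_k$ be the largest torsion-free quotient of $S$ that is nilpotent of class at most $k$. It has a two-generator subgroup of finite index, and it maps onto the free nilpotent group of rank $2$ and class $k$. Comparing Hirsch lengths shows that this map is an isomorphism. As $S$ is residually torsion-free nilpotent, $f$ is injective.
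\end{proof}

From now on $G$ is an admissible group with a fixed malnormal infinite cyclic subgroup $C_0$. In Main Theorem~\ref{main} and Theorem~\ref{limit} this is the amalgamated subgroup, which is malnormal in $G$ because it is malnormal in both factors. The letters $A$ and $B$ will now denote varying subgroups of $G$.

\begin{definition}[\textbf{pinches}]
A \emph{pinch} is a triple $(A,B,r)$ such that
\begin{itemize}
\item[(i)] $A$ and $B$ are recursively enumerable subgroups of $G$, and $C:=A\cap B$ is conjugate to $C_0$;
\item[(ii)] $H:=\langle A,B\rangle$ is the amalgamated product $A\ast_CB$;
\item[(iii)] $r\in H$ is not conjugate in $H$ into $A$ or $B$.
\end{itemize}
We write $C=\langle c\rangle$, $N=\nc{r}_H$ and $\oH=H/N$. After conjugating $r$ we have
\[
r=a_1b_1\cdots a_\ell b_\ell,\qquad a_j\in A\setminus C,\quad b_j\in B\setminus C .
\]
The number $\ell\geqslant1$ is the \emph{length} of the pinch. The pinch is \emph{tight} if $A=\langle c,a_1,\dots,a_\ell\rangle$ and $B=\langle c,b_1,\dots,b_\ell\rangle$. It is \emph{effective} if $A$ and $B$ embed into $\oH$, and there are algorithms deciding whether a given element of $H$ lies in $AN$ and whether it lies in $BN$.
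\end{definition}

\begin{remark}\label{nf}
All presentations below are recursively enumerable. So once an element is known to lie in a given subgroup, a representative in that subgroup can be found by search. This has two consequences.

First, if a pinch is effective, then $\oH$ has solvable word problem: decide whether $h\in AN$, find its unique representative in $A$, and test in $G$ whether that is trivial.

Second, consider a finite graph of groups in which membership in each edge group is decidable in the adjacent vertex groups. Then every word can be effectively reduced. By the normal form theorem, membership in each vertex group is decidable.
\end{remark}

\begin{lemma}\label{tighten}
Let $(A,B,r)$ be a pinch and put $A'=\langle c,a_1,\dots,a_\ell\rangle$, $B'=\langle c,b_1,\dots,b_\ell\rangle$. Then $(A',B',r)$ is a tight pinch of the same length. If it is effective, then so is $(A,B,r)$, and
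\begin{equation}\label{eqtight}
\oH\ =\ A\ast_{A'}\overline{H'}\ast_{B'}B .
\end{equation}
\end{lemma}

\begin{proof}
By normal forms, $H'=A'\ast_CB'$ and $H=A\ast_{A'}H'\ast_{B'}B$. If $A'$ and $B'$ embed into $\overline{H'}$, adding the relation $r$ gives \eqref{eqtight}. Membership in $A'$ and $B'$ is decidable in $A$ and $B$ by (A2), and in $\overline{H'}$ by assumption. Now apply Remark~\ref{nf}.
\end{proof}

Following \cite{Fel}, we call an epimorphism $H\to\Z$ that vanishes on $r$ and on one of the two factors a \emph{leaf-homomorphism}.

\begin{lemma}\label{dichotomy}
If a tight pinch has no leaf-homomorphism, then $A$ and $B$ are free of rank two, and there is a homomorphism $\varphi\colon H\to\Z$ with $\varphi(r)=0$ and $\varphi(c)>0$.
\end{lemma}

\begin{proof}
The group $A$ is non-abelian, since it properly contains the malnormal subgroup $C$. By (A1), $b_1(A)\geqslant2$, with equality only if $A$ is free of rank two. Let $V_A$ be the space of homomorphisms $H\to\Q$ vanishing on $B$. It consists of the homomorphisms $A\to\Q$ that vanish on $c$, so $\dim V_A\geqslant b_1(A)-1\geqslant1$.

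As there is no leaf-homomorphism, evaluation at $r$ is injective on $V_A$. Hence $\dim V_A=1$, $b_1(A)=2$, and some homomorphism $A\to\Q$ takes the value $1$ on $c$. The same holds for $B$. So there is a homomorphism $H\to\Q$ with value $1$ on $c$. Subtract an element of $V_A$ to make it vanish on $r$, and clear denominators.
\end{proof}

\section{Leaf-homomorphisms}\label{secleaf}

In this section $(A,B,r)$ is a tight pinch of length $\ell$ with a leaf-homomorphism $\varphi$. By symmetry we assume $\varphi(B)=0$.

\begin{notation}
Choose $t\in A$ with $\varphi(t)=1$. Put $A_0=A\cap\ker\varphi$, $B_i=t^iBt^{-i}$ and $C_i^{\ast}=t^iCt^{-i}$. Then $\ker\varphi$ is the tree-product with central vertex group $A_0$ and leaves $B_i$ $(i\in\Z)$, where $B_i$ is attached along $C_i^{\ast}$. With $i_j=\varphi(a_1\cdots a_j)$ and $i_0=i_\ell=0$ we have
\begin{equation}\label{eqrewrite}
r\ =\ \prod_{j=1}^{\ell}\big(t^{i_{j-1}}a_jt^{-i_j}\big)\big(t^{i_j}b_jt^{-i_j}\big).
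\end{equation}
Let $\mu$ and $\nu$ be the minimum and maximum of $i_1,\dots,i_\ell$. By tightness some $\varphi(a_j)$ is non-zero, so $\mu<\nu$. Define
\[
E=\langle A_0,B_\mu,\dots,B_\nu\rangle,\quad M^-=\langle A_0,B_\mu,\dots,B_{\nu-1}\rangle,\quad M^+=\langle A_0,B_{\mu+1},\dots,B_\nu\rangle .
\]
\end{notation}

\begin{lemma}\label{leaf}
The triples $(M^-,B_\nu,r)$ and $(M^+,B_\mu,r)$ are pinches of length less than $\ell$, and both generate $E$. If they are effective, then $(A,B,r)$ is effective, and $\oH$ is the HNN extension of $\overline E=E/\nc{r}_E$ in which $t$ conjugates $M^-$ to $M^+$.
\end{lemma}

\begin{proof}
All these subgroups are recursively enumerable, and $E=M^-\ast_{C_\nu^{\ast}}B_\nu$. Read \eqref{eqrewrite} cyclically. Its syllables in $B_\nu$ are the elements $t^\nu b_jt^{-\nu}$ with $i_j=\nu$. There is at least one of them, there are fewer than $\ell$, and none lies in $C_\nu^{\ast}$. The segment between two cyclically consecutive ones lies in $M^-$ and has the form $t^\nu(a_{j+1}b_{j+1}\cdots a_{j'})t^{-\nu}$, with indices modulo $\ell$. By normal forms in $A\ast_CB$, it is not in $C_\nu^{\ast}$. So $(M^-,B_\nu,r)$ is a pinch of smaller length. The other triple is treated in the same way.

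In the HNN extension of $E$ with $tM^-t^{-1}=M^+$ we can eliminate $B_{\mu+1},\dots,B_\nu$. What remains is $(A_0\rtimes\langle t\rangle)\ast_{C_\mu^{\ast}}B_\mu=H$. If the two smaller pinches are effective, then $M^\pm$ embed into $\overline E$. So adding the relation $r$ gives the claimed description of $\oH$. By Remark~\ref{nf}, $M^-$ embeds into $\oH$ with decidable membership.

The group $M^-$ contains $A_0$ and $B_\mu$, and $\varphi(N)=0$. Hence $A$ and $B$ embed into $\oH$. An element $h$ lies in $AN$ if and only if $ht^{-\varphi(h)}$ lies in $M^-N$ and its representative in $M^-$ belongs to $A$. It lies in $BN$ if and only if $t^\mu ht^{-\mu}$ lies in $M^-N$ and its representative belongs to $B_\mu$. Since $A$ and $B_\mu$ are finitely generated, both conditions are decidable by (A2).
\end{proof}

\section{Staggered presentations}\label{secstag}

This section treats the case left by Lemma~\ref{dichotomy}.

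\begin{proposition}\label{terminal}
Let $(A,B,r)$ be a pinch in which $A$ and $B$ are free of finite rank. Suppose that $\varphi\colon H\to\Z$ satisfies $\varphi(r)=0$ and $d:=\varphi(c)>0$. Then the pinch is effective, and $\oH\ast F_3$ is an HNN extension of a one-relator group on countably many generators. If $r$ is not a proper power, then $\oH$ is locally indicable.
\end{proposition}

We first add three free generators, in order to obtain convenient bases for the kernel.

\begin{notation}
Choose bases $X$ of $A$ and $Y$ of $B$ in which $c$ is given by cyclically reduced words $p$ and $q$. These are not proper powers. Let $\wH=H\ast F(\sigma,\tau,t)$. Write $\hat g=\sigma g\sigma^{-1}$ for $g\in A$, and $\hat y=\tau y\tau^{-1}$, $\hat q=\tau q\tau^{-1}$ for the letters $y\in Y$ and the word $q$. Then
\[
\wH=\langle\hat X,\hat Y,c,\sigma,\tau,t\mid\hat p\sigma=\sigma c,\ \hat q\tau=\tau c\rangle .
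\]
Extend $\varphi$ by $\varphi(\sigma)=\varphi(\tau)=0$ and $\varphi(t)=1$, and let $K$ be its kernel in $\wH$. For $g\in\wH$ and $i\in\Z$ put
\[
g_{(i)}=t^igt^{-i-\varphi(g)}\in K,\qquad\text{so that}\qquad(gh)_{(i)}=g_{(i)}h_{(i+\varphi(g))}.
\]
By the Reidemeister--Schreier method, $K$ has generators $\hat x_{(i)},\hat y_{(i)},c_{(i)},\sigma_{(i)},\tau_{(i)}$, for $x\in X$, $y\in Y$ and $i\in\Z$, and defining relations
\begin{equation}\label{eqrel}
\hat p_{(i)}\sigma_{(i+d)}=\sigma_{(i)}c_{(i)},\qquad\hat q_{(i)}\tau_{(i+d)}=\tau_{(i)}c_{(i)}\qquad(i\in\Z).
\end{equation}
Thus $K=K_A\ast_{K_C}K_B$, where $K_C$ is free on the $c_{(i)}$, and $K_A=K\cap\langle A,\sigma,t\rangle$, $K_B=K\cap\langle B,\tau,t\rangle$.

Fix $\lambda$ such that every letter of $\hat p_{(i)}$ and $\hat q_{(i)}$ has an index in $[i-\lambda,i+\lambda]$. For $k\in\Z$ define
\begin{align*}
A^+_k&=\langle K_C,\ \hat x_{(j)}\ (x\in X,\ j\geqslant k-\lambda),\ \sigma_{(j)}\ (j\geqslant k)\rangle,\\
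A^-_k&=\langle K_C,\ \hat x_{(j)}\ (x\in X,\ j\leqslant k+\lambda),\ \sigma_{(j)}\ (j\leqslant k)\rangle .
\end{align*}
Define $B_k^\pm\leqslant K_B$ in the same way. Conjugation by $t$ raises $k$ by one, and $\bigcup_kA^+_k=\bigcup_kA^-_k=K_A$.
\end{notation}

\begin{remark}\label{bases}
The relations \eqref{eqrel} eliminate all but any $d$ consecutive letters $\sigma_{(j)}$. So $K_A$ has a basis consisting of all $c_{(j)}$, all $\hat x_{(j)}$ and $d$ consecutive $\sigma_{(j)}$.

If these $d$ letters have indices at least $k$, then $A^+_k$ is generated by the basis elements other than the $\hat x_{(j)}$ with $j<k-\lambda$. Indeed, the remaining $\sigma_{(j)}$ with $j\geqslant k$ are eliminated by relations with index $i\geqslant k$. Likewise, if the $d$ letters have indices at most $k$, then $A^-_k$ is generated by the basis elements other than the $\hat x_{(j)}$ with $j>k+\lambda$.

The same holds for $K_B$. The union of a basis of this kind for $K_A$ and one for $K_B$ is a basis of $K$.
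\end{remark}

\begin{lemma}\label{exit}
Let $g\in A\setminus C$ and $i\in\Z$. Then $g_{(i)}\notin A^+_k$ for all sufficiently large $k$, and $g_{(i)}\notin A^-_k$ for all sufficiently negative $k$. The analogous statement holds for $B$.
\end{lemma}

\begin{proof}
Let $i'=i+\varphi(g)$. From $g=c^{s}\sigma^{-1}(\hat p^{-s}\hat g\hat p^{s})\sigma c^{-s}$ we get, for every $s\in\Z$,
\[
g_{(i)}\ \in\ K_C\;\sigma_{(i+sd)}^{-1}\;w_s\;\sigma_{(i'+sd)}\;K_C,\qquad\text{where }w_s=(\hat p^{-s}\hat g\hat p^{s})_{(i+sd)} .
\]
Fix $k$ and let $s$ be large. Then both $\sigma$-letters lie in $A_k^+$. By Remark~\ref{bases}, $g_{(i)}\in A^+_k$ if and only if all letters of the reduced word $w_s$ have index at least $k-\lambda$.

In the Cayley tree of $A$, the stabilizer of the end $p^{\infty}$ is $\langle p\rangle=C$. So the ends $p^\infty$ and $gp^\infty$ are different. Hence there is an $s_0$ such that, for all $s\geqslant s_0$, the geodesic from $p^s$ to $gp^s$ contains the non-degenerate geodesic from $p^{s_0}$ to $gp^{s_0}$. This means that the reduced word $w_s$ contains the non-empty word $w_{s_0}$, which does not depend on $k$. The first claim follows. For the second let $s\to-\infty$.
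\end{proof}

\begin{notation}
Rewriting $r=a_1b_1\cdots a_\ell b_\ell$ gives $r=\alpha_1\beta_1\cdots\alpha_\ell\beta_\ell$, where each $\alpha_j\in K_A$ has the form $(a_j)_{(i)}$ and each $\beta_j\in K_B$ has the form $(b_j)_{(i)}$. By Lemma~\ref{exit} none of these lies in $K_C$, and the following integers exist:
\begin{gather*}
u^+=\max\{k\mid\text{all }\alpha_j\in A^+_k\},\\
v^-=\min\{k\mid\text{all }\beta_j\in B^-_k\},\qquad v^+=\max\{k\mid\text{all }\beta_j\in B^+_k\}.
\end{gather*}
For $m,n\in\Z$ put
\[
E_{m,n}=\langle A^+_{u^++m},\,B^-_{v^-+n}\rangle .
\]
We allow $m=-\infty$ and $n=\infty$, with $A^+_{-\infty}=K_A$ and $B^-_\infty=K_B$. Let $r_i=t^irt^{-i}$, and let $N_{m,n}$ be the normal closure of $r_m,\dots,r_n$ in $K$, with $N_{m,m-1}=1$.
\end{notation}

Any finitely many of the groups $E_{m,n}$ are generated by subsets of one basis of $K$: keep $\sigma$-letters of large index and $\tau$-letters of very negative index. In such a basis, $m$ only restricts the $\hat x$-letters from below, and $n$ only restricts the $\hat y$-letters from above. This is the reason for using different factors at the two ends.

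We have $r_i\in E_{i,i}$. Moreover,
\begin{equation}\label{eqnotconj}
r_i\ \text{ is not conjugate in $K$ into }E_{i+1,\infty}\text{ or }E_{-\infty,i-1}.
\end{equation}
To see this, let $i=0$. The word $\alpha_1\beta_1\cdots\alpha_\ell\beta_\ell$ is cyclically reduced in $K_A\ast_{K_C}K_B$. Suppose it is conjugate into $E_{1,\infty}=A^+_{u^++1}\ast_{K_C}K_B$. The conjugacy theorem for amalgamated products \cite[Theorem IV.2.8]{LS} then gives $\alpha_j\in K_CA^+_{u^++1}K_C=A^+_{u^++1}$ for all $j$, contradicting the choice of $u^+$. The other case is the same.

\begin{lemma}\label{stag}
Let $m\leqslant n$.
\begin{itemize}
\item[(i)] The groups $E_{-\infty,m-1}$ and $E_{n+1,\infty}$ embed into $K/N_{m,n}$. Membership in them is decidable, uniformly in $m$ and $n$.
\item[(ii)] $\langle K_A,B^-_{v^-+n-1}\rangle\cap N_{m,n}\subseteq N_{m,n-1}$.
\item[(iii)] $\langle K_A,B^+_{v^++m+1}\rangle\cap N_{m,n}\subseteq N_{m+1,n}$.
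\item[(iv)] If $r$ is not a proper power, then $K/N_{m,n}$ is locally indicable.
\end{itemize}
\end{lemma}

\begin{proof}
Statements (i) and (iv) are clear for $n=m-1$. We use induction on $n$, working in a basis as above. We have $K=E_{-\infty,n-1}\ast_{E_{n,n-1}}E_{n,\infty}$. Let $L$ be the quotient of $E_{-\infty,n-1}$ by $r_m,\dots,r_{n-1}$, which is a free factor of $K/N_{m,n-1}$. Let $R=E_{n,\infty}/\nc{r_n}$.

The group $E_{n,n-1}\leqslant E_{n,\infty}$ embeds into $L$ with decidable membership, by induction. It does so into $R$ by \eqref{eqnotconj} and Theorem~\ref{magnus}. Therefore
\[
K/N_{m,n}\ =\ L\ast_{E_{n,n-1}}R .
\]
The embedding of $L$ is statement (ii). The group $E_{-\infty,m-1}$ embeds into $L$ with decidable membership by induction, and $E_{n+1,\infty}$ does so into $R$ by Theorem~\ref{magnus}. With Remark~\ref{nf} this proves (i).

For (iv) write $E_{n,\infty}=E_{n,n-1}\ast F'$, where $F'$ is generated by the $\hat y$-letters not in $E_{n,n-1}$. Then $K/N_{m,n}=(L\ast F')/\nc{r_n}$. Since $F'\leqslant E_{n+1,\infty}$, \eqref{eqnotconj} shows that $r_n$ is conjugate to a cyclically reduced word of length at least two in $E_{n,n-1}\ast F'$. This word stays cyclically reduced in $L\ast F'$. A root of it would be an initial subword, so it is not a proper power there either. Theorem~\ref{howie} applies.

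Finally, (iii) is (ii) with the order of the indices reversed. One uses the groups $\langle A^-_k,B^+_{k'}\rangle$ and splits off $r_m$ in place of $r_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{terminal}]
The normal closure of $r$ in $\wH$ is $\widetilde N=\bigcup N_{m,n}$. As $K_A\leqslant E_{-\infty,m-1}$ for all $m$, Lemma~\ref{stag}(i) gives $K_A\cap\widetilde N=1$. Hence $A$ embeds into $\oH$.

Given $g\in K$, compute $w\geqslant0$ with
\[
g\in\langle K_A,B^-_{v^-+w}\rangle\cap\langle K_A,B^+_{v^+-w}\rangle .
\]
Suppose that $\alpha^{-1}g\in N_{m,n}$ for some $\alpha\in K_A$, $m\leqslant-w$ and $n\geqslant w$. The element $\alpha^{-1}g$ lies in both displayed subgroups. So repeated use of (ii) and (iii) gives $\alpha^{-1}g\in N_{-w,w}$. Thus $g\in K_A\widetilde N$ if and only if $g\in K_AN_{-w,w}$. We can decide the latter by (i): test whether $g$ has a representative in $E_{-\infty,-w-1}$ modulo $N_{-w,w}$, and if so, whether this unique representative lies in $K_A$.

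For $h\in H$, the retraction $\wH\to H$ killing $\sigma,\tau,t$ shows that $h\in AN$ if and only if $h_{(0)}\in K_A\widetilde N$. So membership in $AN$ is decidable. By symmetry the same statements hold for $B$, and the pinch is effective.

We have $E_{m,n}=E_{m,n-1}\ast_{E_{n,n-1}}E_{n,n}$ for $m<n$, and $K$ is the union of these groups. Hence $\wH$ is the HNN extension of $E_{0,0}$ in which $t$ conjugates $E_{0,-1}$ to $E_{1,0}$. By \eqref{eqnotconj} and Theorem~\ref{magnus}, $\wH/\widetilde N=\oH\ast F_3$ is the corresponding HNN extension of the one-relator group $E_{0,0}/\nc{r}$. Its subgroup $K/\widetilde N$ is therefore the ascending union of the groups $E_{m,n}/\nc{r_m,\dots,r_n}$, which are free factors of the groups $K/N_{m,n}$. If $r$ is not a proper power, (iv) shows that $K/\widetilde N$ is locally indicable. Then so are its extension $\oH\ast F_3$ by $\Z$ and the subgroup $\oH$.
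\end{proof}

\section{The membership theorem}

\begin{theorem}\label{effective}
Every pinch in an admissible group is effective.
\end{theorem}

\begin{proof}
We use induction on the length. By Lemma~\ref{tighten} we may assume that the pinch is tight. If it has a leaf-homomorphism, then Lemma~\ref{leaf} and the induction hypothesis apply. This cannot happen for length one, by the first assertion of that lemma. If it has none, then Lemma~\ref{dichotomy} and Proposition~\ref{terminal} apply.
\end{proof}

\section{Local indicability and coherence}

In this section $G$ is a group as in Main Theorem~\ref{main}, and $C_0$ is its amalgamated subgroup. The splittings found above have large edge groups, so local indicability does not pass through them automatically. We will show that it does by using $\ell^2$-homology.

For a countable group $\pi$, let $\U(\pi)\supseteq\Q\pi$ be the algebra of operators affiliated to its von Neumann algebra. We use the following facts.
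\begin{itemize}
\item[(U1)] The ring $\U(\pi)$ is von Neumann regular, and its modules have an additive dimension. For $S\leqslant\pi$ we have $\U(S)\subseteq\U(\pi)$ and $\dim\U(\pi)\otimes_S\Q=1/|S|$. Multiplication embeds both $\Q\pi\otimes_S\U(S)$ and $\U(S)\otimes_S\Q\pi$ into $\U(\pi)$. See \cite[Chapter 8]{Lue}.
\item[(U2)] If $\pi$ is locally indicable, then the division closure $\D(\pi)$ of $\Q\pi$ in $\U(\pi)$ is a division ring \cite{JLA}.
\item[(U3)] If $F$ is free, then $\D(F)$ embeds over $\Q F$ into the Malcev--Neumann series ring of any bi-order on $F$ \cite{Hug,Lin}.
\end{itemize}

\begin{definition}[\textbf{the class $\cL$}]
A countable presentation of $\pi$ is \emph{independent} if the Fox gradients of its relators are left linearly independent over $\U(\pi)$. Equivalently, its presentation complex $Z$ satisfies $H_2(Z;\U(\pi))=0$. We write $\cL$ for the class of groups that have an independent presentation.
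\end{definition}

Modules over a regular ring are flat. So such gradients remain independent over $\U(\pi')$ whenever $\pi\leqslant\pi'$.

Part (ii) of the next lemma is essentially due to Wise \cite{Wis}. We include a proof by Howie's tower method. The same argument with rank one coefficients appears in \cite{OAI}.

\begin{lemma}\label{classL}
\leavevmode
\begin{itemize}
\item[(i)] Every subgroup of $G$ belongs to $\cL$.
\item[(ii)] Independent presentations are aspherical, and groups in $\cL$ are locally indicable and homologically coherent.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The gradient of $pq^{-1}$ has a non-zero entry in the group ring of a free subgroup. This entry is invertible in $\U(G)$ by (U2), so $G\in\cL$. If $Z_S\to Z$ is the cover belonging to $S\leqslant G$, then
\[
H_2(Z_S;\U(S))=H_2(Z;\U(S)\otimes_S\Q G)\subseteq H_2(Z;\U(G))=0 .
\]

(ii) Let $Z$ be the complex of an independent presentation of $\pi$, and put $\U=\U(\pi)$. Since $\Z\pi\subseteq\U$, the universal cover of $Z$ has no non-zero $2$-cycles. So $Z$ is aspherical and the second $\ell^2$-Betti number of $\pi$ vanishes.

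Let $S\leqslant\pi$ be finitely generated with $b_1(S)=0$. Choose a finite connected complex $W$ with $b_1(W)=0$ and a map $W\to Z$ whose image in $\pi$ is $S$. Make the map simplicial. By \cite[Lemma 3.1]{How81} it has a maximal tower lift $W\to Z'\to Z$. Here $Z'$ is finite and connected, $b_1(Z')=0$, and $Z'\to Z$ is a composite of inclusions of subcomplexes and infinite cyclic covers.

The vanishing of $H_2(\,\cdot\,;\U)$ passes to subcomplexes of a $2$-complex. It also passes to infinite cyclic covers. Indeed, a non-zero $2$-cycle upstairs is a cycle with coefficients in $\U[z^{\pm1}]$. Dividing it by the largest possible power of $z-1$ and setting $z=1$ gives a non-zero $2$-cycle downstairs. Hence $H_2(Z';\U)=0$, and
\[
1\ \leqslant\ \chi(Z')\ \leqslant\ \dim H_0(Z';\U)\ \leqslant\ 1/|S| .
\]
So $S=1$, and $\pi$ is locally indicable. Homological coherence follows from Theorem~\ref{jl}(ii).
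\end{proof}

Let $C=\langle c\rangle$ be a conjugate of $C_0$ and let $C\leqslant S\leqslant G$. With $I_S$ the augmentation ideal of $\Q S$, put
\[
J_S\ =\ I_S/\Q S(c-1)\ =\ \ker(\Q[S/C]\to\Q).
\]
Torsion-freeness statements like the following one were used by Jaikin-Zapirain \cite{Jai}.

\begin{lemma}\label{tf}
Let $C\leqslant S\leqslant G$, and let $S$ be embedded in a locally indicable group $\pi$. Then the map $\Q\pi\otimes_SJ_S\to\D(\pi)\otimes_SJ_S$ is injective.
\end{lemma}

\begin{proof}
It suffices to treat $\pi=S$. Indeed, $\Q\pi$ is free over $\Q S$, and by (U1) $\Q\pi\otimes_S\D(S)$ embeds into $\D(\pi)$. Tensor this embedding over the division ring $\D(S)$ with $\D(S)\otimes_SJ_S$.

After conjugating we may assume $C=C_0$. First let $S=F$ be one of the two free factors in the defining splitting of $G$. Suppose that $f\in I_F$ maps to zero in $\D(F)\otimes_FJ_F$. Then $\nabla f=\delta\,\nabla c$ for some $\delta\in\D(F)$, where $\nabla$ is the Fox gradient. Hence $f=\delta(c-1)$. By (U3), for a bi-order with $c>1$,
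\[
\delta=-f(1+c+c^2+\cdots).
\]
Let $s_{gC}$ be the sum of the coefficients of $f$ on the coset $gC$. Regard $\delta\,\nabla c$ as a $1$-chain in the Cayley tree of $F$. Up to a finite chain, it is the sum of the rays $gc^{\infty}$ with the coefficients $-s_{gC}$, finitely many of which are non-zero. Different cosets give different ends, since $c$ is not a proper power. As $\nabla f$ is a finite chain, all $s_{gC}$ vanish. So $f\in\Q F(c-1)$, which proves the lemma for $F$.

Let $F$ and $F'$ be the two factors. The submodules $\Q G\otimes_FJ_F$ and $\Q G\otimes_{F'}J_{F'}$ of $J_G$ generate $J_G$. They intersect trivially, because an element of the intersection is a $1$-cycle in the Bass--Serre tree. So $J_G$ is their direct sum, and by the previous two paragraphs $J_G$ embeds into $\D(G)\otimes_GJ_G$.

For general $S$ we have $J_S\subseteq J_G$, and the injection $J_S\to\D(G)\otimes_GJ_G$ factors through $\D(S)\otimes_SJ_S$.
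\end{proof}

\begin{lemma}\label{enlarge}
Let $(A,B,r)$ be a pinch such that $\oH$ is locally indicable. If $P\in\cL$ contains $A$, then $P\ast_A\oH\in\cL$. In particular $\oH\in\cL$.
\end{lemma}

\begin{proof}
By Theorem~\ref{effective}, $A$ and $B$ embed into $\oH$. Put $g_j=a_1b_1\cdots b_{j-1}a_j$ and
\[
\xi=\sum_{j=1}^{\ell}g_j\otimes(b_j-1)\ \in\ \Q\oH\otimes_BJ_B\ \subseteq\ \Q[\oH/C].
\]
We claim that $\xi\neq0$. The group $N$ acts freely on the Bass--Serre tree $T$ of $H$. So $N$ is a non-trivial free group, and its abelianization is $H_1(N\backslash T)$. This module is generated by the class of $r$, which is therefore non-zero. The edges of $N\backslash T$ are the elements of $\oH/C$, and the class of $r$ is the cycle $\sum_j(g_jC-g_jb_jC)=-\xi$. This proves the claim. By Lemma~\ref{tf}, $\xi$ is a non-zero vector in the $\D(\oH)$-vector space $\D(\oH)\otimes_BJ_B$.

Let $\Lambda=P\ast_A\oH=(P\ast_CB)/\nc{r}$ and $\U=\U(\Lambda)$. Take independent presentations $\langle X\mid\mathcal R\rangle$ of $P$ and $\langle Y\mid\mathcal S\rangle$ of $B$, and let $c_X,c_Y$ be words for $c$. Then
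\begin{equation}\label{eqpres}
\Lambda=\langle X,Y\mid\mathcal R,\ \mathcal S,\ c_Xc_Y^{-1},\ r\rangle .
\end{equation}
Consider a $\U$-linear relation between the gradients of these relators, with coefficient $u$ at $r$ and $u'$ at $c_Xc_Y^{-1}$. Project it to the $Y$-coordinates and reduce modulo the gradients of $\mathcal S$. This gives
\[
u\sum_jg_j\otimes(b_j-1)\ =\ u'\otimes(c-1)\qquad\text{in }\U\otimes_BI_B .
\]
Hence $u\xi=0$ in $\U\otimes_BJ_B=\U\otimes_{\D(\oH)}\big(\D(\oH)\otimes_BJ_B\big)$. Since $\xi$ belongs to a $\D(\oH)$-basis, $u=0$. Then $u'(c-1)=0$, and so $u'=0$ because $c-1$ is invertible in $\U$.

What remains is a relation between the gradients of $\mathcal R$ and $\mathcal S$. These lie in different coordinates and each family is independent, so the relation is trivial. Thus \eqref{eqpres} is independent. For the last statement take $P=A$.
\end{proof}

\begin{theorem}\label{li}
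Let $(A,B,r)$ be a pinch in $G$, where $r$ is not a proper power in $G$. Then $\oH$ is locally indicable and coherent.
\end{theorem}

\begin{proof}
Once $\oH$ is known to be locally indicable, it is homologically coherent by Lemmas~\ref{enlarge} and~\ref{classL}. We use induction on the length, and treat tight pinches first.

\smallskip
\noindent\underline{Case 1.} The pinch is tight and has no leaf-homomorphism.

By Lemma~\ref{dichotomy} and Proposition~\ref{terminal}, $\oH$ is locally indicable. So $\oH\in\cL$, and hence $\oH\ast F_3\in\cL$. The latter group is an HNN extension of a one-relator group, so it is coherent by Theorem~\ref{jl}. Then so is its subgroup $\oH$.

\smallskip
\noindent\underline{Case 2.} The pinch is tight and has a leaf-homomorphism.

We use the notation of Section~\ref{secleaf}. By induction, $\overline E$ is locally indicable and coherent, and by Lemma~\ref{leaf} $\oH$ is an HNN extension of $\overline E$. The kernel of $\oH\to\Z$ is the union of the groups $P_{m,n}=\langle t^i\overline Et^{-i}\mid m\leqslant i\leqslant n\rangle$, and
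\[
P_{m,n}\ =\ P_{m,n-1}\ast_{t^nM^-t^{-n}}t^n\overline Et^{-n}\qquad(m<n).
\]
Apply Lemma~\ref{enlarge} to the conjugates of the pinch $(M^-,B_\nu,r)$. By induction on $n-m$, all $P_{m,n}$ lie in $\cL$. So the kernel is locally indicable, and therefore $\oH$ is too. Coherence follows from Theorem~\ref{jl}(iii).

\smallskip
\noindent\underline{Case 3.} The pinch is arbitrary.

In \eqref{eqtight}, the group $\overline{H'}$ is locally indicable and coherent by the first two cases. By Lemma~\ref{enlarge}, $A\ast_{A'}\overline{H'}\in\cL$. This is the quotient belonging to the pinch $(A,B',r)$. A second application, with the roles of the factors exchanged, gives $\oH\in\cL$. The groups $A$ and $B$ are coherent as subgroups of the one-relator group $G$. So $\oH$ is coherent by Theorem~\ref{jl}(iii).
\end{proof}

\section{Proof of the Main Theorem}

Let $G=A\ast_CB$ be as in Main Theorem~\ref{main} or Theorem~\ref{limit}, and suppose that $r$ is not conjugate into a factor. By Lemma~\ref{admissible}, $G$ is admissible. The factors are finitely generated, since $G$ and $C$ are, so $(A,B,r)$ is a pinch. Theorem~\ref{effective} and Remark~\ref{nf} give Theorem~\ref{limit}, part (b) of the Main Theorem, and part (a) for such $r$.

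In the situation of (c), Theorem~\ref{li} gives local indicability and coherence. Apply the proof of Lemma~\ref{enlarge} with $P=A$ and with the presentations of $A$ and $B$ that have no relators. It shows that $\langle X,Y\mid pq^{-1},r\rangle$ is independent. The choice of the word for $r$ does not matter, since it only changes the gradient of $r$ by a unit and by a multiple of the gradient of $pq^{-1}$. By Lemma~\ref{classL} the presentation is aspherical.

It remains to prove (a) when $r$ is conjugate into a factor, say $r\in A$. Let $k\in\{1,2,\dots,\infty\}$ be the order of $p$ in $\overline A=A/\nc{r}_A$. Put $\overline B=B/\nc{q^k}_B$, or $\overline B=B$ if $k=\infty$. Then $q$ has order $k$ in $\overline B$ by \cite[Theorem IV.5.2]{LS}, so
\[
G/\nc{r}\ =\ \overline A\ast_{p=q}\overline B .
\]
Both factors have at most one relator. By J.~McCool's theorem \cite{McC}, membership in every cyclic subgroup is decidable in such groups, and in particular their word problems are solvable. The normal form theorem now solves the word problem of $G/\nc{r}$.\qed

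\end{document}
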